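\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\title{\bf Exact $R^4$ thresholds below three dimensions\\
from iterated $(p,q)$ instanton sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the $R^4$ threshold function of toroidally compactified type IIB
string theory for every $U$-duality group $E_n(\Z)$ with $n\ge4$. This includes
the Kac--Moody groups $E_9$, $E_{10}$ and $E_{11}$, for which it has so far been a
formal object. The threshold consists of finitely many power-like terms and one
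instanton series for each positive real root, obtained by repeated summation over
$(p,q)$ images. We prove that the total converges absolutely inside the Tits cone
and is invariant under $E_n(\Z)$, without any analytic continuation of Kac--Moody
Eisenstein series. For $n\le8$ it equals the known order-3/2 Eisenstein series. For
$E_9$ it converges whenever the two-dimensional string coupling is less than one.
In that case duality, the half-BPS condition and the D-instanton term determine it
up to an additive function of this coupling.
\end{abstract}

\section{Introduction}

Duality and maximal supersymmetry fix a few terms of the string effective action at
all values of the coupling. The simplest is the coefficient of $t_8t_8R^4$, which in
ten dimensions is the order-3/2 Eisenstein series of $SL(2,\Z)$ \cite{gg}. Kiritsis
and Pioline \cite{kp} added the $(p,q)$-string instantons on $T^2$ and $T^3$, and
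recognized in the total the order-3/2 series of $SL(3,\Z)$ and $SL(5,\Z)$. They
conjectured the same pattern for the duality group $E_n(\Z)$ \cite{ht} in $D=11-n$
dimensions. For $D\ge3$ this is now well understood \cite{pk,op,pio,gmrv,gmv}. The
series belongs to the minimal automorphic representation \cite{grs}, and its complete
Fourier expansion can be rebuilt from its Whittaker coefficients \cite{ggkps}.

For $D<3$ the duality group is infinite-dimensional, and the existence of the function
is itself a problem. Fleig and Kleinschmidt \cite{fk} proposed the series
\begin{equation}
2\zeta(3)\,E_{3/2}\ ,\qquad
E_s(\phi)=\sum_{\gamma\in P_1(\Z)\backslash E_n(\Z)}e^{2s(\La_1,H(\gamma\phi))}\ ,
\label{eis}
\end{equation}
for $n=9,10,11$ as well. Here $P_1$ is the maximal parabolic subgroup of node 1, and
the remaining notation is that of Section 3. They found that the constant term formula
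collapses to a finite sum at $s=3/2$. With Persson \cite{fkp} they obtained the abelian
Fourier modes, leaving the non-abelian ones aside. These computations presuppose a
continuation to $s=3/2$, where the sum (\ref{eis}) diverges.

To our knowledge no such continuation is available. For affine groups Garland proved
convergence at large spectral parameter \cite{gar}, and later went beyond that range.
For $E_9$, however, the weight $2s\La_1-\rho$ has level $4s-30$, so the critical level
lies between the convergent region and $s=3/2$. For $E_{10}$ and $E_{11}$, Ref.~\cite{cgllm}
proves almost everywhere convergence of Borel Eisenstein series at large spectral
parameter, and points out that what the string computations assume is unproved. Theta
functions exist for loop symplectic groups \cite{zhu}, but they rely on the Weil
representation.

In this paper we construct the function directly from its instantons. Our result is
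\begin{equation}
\E_n=4\pi\Big(\theta_0+\sum_{\al>0\ {\rm real}}\theta_\al\Big)\ ,\qquad
\theta_{s_j\al}=\T_j\,\theta_\al\quad\hbox{if }(\al,\al_j)<0\ .
\label{main}
\end{equation}
The zero mode $\theta_0$ and the contributions of the simple roots are given in
Eqs.~(\ref{zero}) and (\ref{seed}). The operator $\T_j$ sums over $(p,q)$ images under the
$SL(2,\Z)$ of node $j$. We prove the following for every $n\ge4$.
\begin{enumerate}
\item[(i)] The recursion is consistent. The series converges absolutely, for all values
of the axions, when the Cartan moduli lie in the interior of the Tits cone.
\item[(ii)] Summed in order of height, it also converges on all $E_n(\Z)$ images of this
region, and defines there a continuous $E_n(\Z)$-invariant function.
\item[(iii)] Only half-BPS charges appear in it. It satisfies the expected Laplace
equation in the weak sense, and for $n\ge5$ it decompactifies to $\E_{n-1}$.
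\item[(iv)] For $n\le9$, any continuous invariant half-BPS function with the same
D-instanton modes differs from $\E_n$ by a constant, or for $n=9$ by a function of the
two-dimensional dilaton. For $n\le8$ one has $\E_n=2\zeta(3)E_{3/2}$.
\end{enumerate}

Several ingredients have earlier sources. The dictionary between positive roots and
instantons is standard, see e.g.\ \cite{ganor}. For $n\le8$, Eq.~(\ref{main}) is close to
Theorem~B of \cite{ggkps}. That theorem starts from a function already known to be
automorphic, and uses a chain of abelian or Heisenberg unipotent radicals which stops at
$E_8$. Obtaining invariance from Poisson resummation is the idea behind the exceptional
theta series of \cite{kpw}. Our induction over roots has the same form as the one used for
Lawrence--Krammer representations of Artin groups \cite{lk}. What is new is the existence,
the invariance and the complete instanton expansion for $n\ge9$, and the uniqueness for $n=9$.

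In Section 2 we rewrite the ten- and eight-dimensional results in a form that generalizes.
In Section 3 we define the instanton sums for $E_n$, and in Section 4 we prove their
invariance. Section 5 deals with the half-BPS condition, uniqueness and the limits, and
specializes to $D=2$. We conclude in Section 6. Appendix A contains the Poisson resummation
and Appendix B the convergence estimate.

\section{The thresholds in ten and eight dimensions}

Let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $\sigma_a(m)=\sum_{k|m}k^a$. For $z=x+iy$
in the upper half-plane and an integer $d\ge0$, set
\begin{equation}
\K_d(z)=2\sqrt y\sum_{m\ne0}|m|^{d/2}\sigma_{-d}(|m|)\,K_{d/2}(2\pi|m|y)\,e^{2\pi imx}\ .
\label{bessel}
\end{equation}
The following classical functions are invariant under $SL(2,\Z)$:
\begin{align}
&\xi(d+1)\,y^{(1+d)/2}+\xi(d)\,y^{(1-d)/2}+\K_d(z)\ ,\qquad d\ge2\ ,\label{mod2}\\
&\xi(2)\,y-\tfrac12\log y+\K_1(z)=-\tfrac12\log\big(y|\eta(z)|^4\big)\ ,\label{mod1}\\
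&\sqrt y\,(\log y+\gamma_E-\log4\pi)+\K_0(z)\ .\label{mod0}
\end{align}
Here $\gamma_E$ is Euler's constant. They are the completed Eisenstein series of order
$(d+1)/2$, with the pole removed for $d=1$. The ten-dimensional threshold is $4\pi$ times
(\ref{mod2}) with $d=2$ and $z=\tau$.

In eight dimensions, the instanton part of the $SL(3,\Z)$ series of \cite{kp} reads
\begin{equation}
4\pi\Big[\,T_2\sqrt{\tau_2}\,\K_2(\tau)+\K_1(T)+\sum_{q>0,\ (p,q)=1}\K_1(T_{p,q})\Big]\ ,
\label{eight}
\end{equation}
where $T=B_N+iT_2$ and $T_{p,q}=qB_R-pB_N+i|p+q\tau|T_2$. The three terms come from
D-instantons, fundamental strings and strings with D1 charge. They correspond to the three
positive roots of $SL(3)$. The third term is the sum of the non-trivial S-duality images of
the second. It is also the sum of the non-trivial T-duality images of the first. We shall
see that identities of this kind, one for each link of the Dynkin diagram, are enough for
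any $n$.

\section{The type IIB string in $11-n$ dimensions}

\subsection{Scalar manifold and $U$-duality}

The Dynkin diagram of $E_n$ is the chain $1,3,4,\dots,n$ with node 2 attached to node 4.
We use standard facts on Kac--Moody algebras from \cite{kac}. The Cartan subalgebra $\h$,
which includes the derivation for $n=9$, is identified with its dual by the invariant form.
Real roots have norm 2 and imaginary roots have norm $\le0$. We write $\al_i$, $s_i$, $e_i$
and $\La_i$ for the simple roots, simple reflections, Chevalley generators and fundamental
weights. With $\rho=\sum_i\La_i$, the height of a root $\al$ is $(\al,\rho)$. For $n=9$ the
$\La_i$ are defined up to multiples of the null root $\delta$, and we make any choice.

We work with the complete split real group $G$, whose positive unipotent subgroup $N$ has
Lie algebra $\prod_{\beta>0}\g_\beta$ with the product topology \cite{kumar}. By the Iwasawa
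decomposition, a point of $X=G/K$ is uniquely
\begin{equation}
\phi=u\,e^HK\ ,\qquad u\in N\ ,\quad H\in\h\ .
\end{equation}
Let $x_i$ be the coefficient of $e_i$ in $\log u$, and put $y_i=e^{(\al_i,H)}$ and
$z_i=x_i+iy_i$. For a torus $T^{n-1}$ with radii $R_a$ in string units,
\begin{equation}
y_1=\frac1{g_s}\ ,\quad y_3=R_1R_2\ ,\quad y_2=\frac{R_2}{R_1}\ ,\quad
y_k=\frac{R_{k-1}}{R_{k-2}}\quad(k\ge4)\ .
\label{dict}
\end{equation}

Each node $j$ defines a subgroup $G_j\simeq SL(2,\R)$, which normalizes
$U_j=\{u\in N:x_j=0\}$. An element $\gamma\in G_j$ with bottom row $(q,p)$ acts by
\begin{equation}
z_j\to\gamma z_j\ ,\qquad H\to H-\al_j\log|p+qz_j|\ ,\qquad
z_i\to z_i\quad\hbox{if }(\al_i,\al_j)=0\ .
\label{law}
\end{equation}
Let $\Gamma_j=SL(2,\Z)\subset G_j$, and let $N(\Z)$ be the subgroup of $N$ that preserves
the Chevalley lattices of all fundamental representations. We define $E_n(\Z)$ as the group
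generated by $N(\Z)$ and the $\Gamma_j$. It contains the Chevalley group used in \cite{fk}.
The $x_j$ are integers on $N(\Z)$, and $\Gamma_j$ normalizes $N(\Z)\cap U_j$. We denote by
$B(\Z)$ the group generated by $N(\Z)$ and the elements $-1\in\Gamma_j$.

By a \emph{grading} we mean either a regular $\la\in\h$, with $(\al_i,\la)>0$ for all $i$, or
one of the elements $\la_j=\rho-\La_j$. For $k>0$, let $N_{\la,k}$ be the normal subgroup of $N$
built on the roots with $(\beta,\la)\ge k$. Only finitely many positive roots are left out. For
$\la=\la_j$ this holds because $\al_j$-strings are finite, and in that case $G_j$ normalizes
$N_{\la,k}$. The quotient $N(\Z)\backslash N$ is a projective limit of compact nilmanifolds
\cite{gar,cgllm}. An $N(\Z)$-invariant function can therefore be averaged:
\begin{equation}
\langle F\rangle_{\la,k}(\phi)=\int_{N_{\la,k}(\Z)\backslash N_{\la,k}}du\ F(u\phi)\ ,
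\qquad\int du=1\ .
\end{equation}

Finally, let $\mathcal C\subset\h$ be the interior of the Tits cone, and let $X^+$ be the set
of $\phi$ with $H\in\mathcal C$. For $n\le8$ this is all of $X$. For $n=9$ it is the region
$(\delta,H)>0$, which is duality invariant by (\ref{law}). For $n\ge10$ it is not invariant,
and the natural domain is $E_n(\Z)X^+$, as in \cite{cgllm}.

\subsection{Zero mode and elementary instantons}

Let $d_i$ be the distance from node $i$ to node 4. For $i\ne4$, let $i^-$ be the neighbour of
$i$ that is closer to node 4. Define weights by
\begin{equation}
\mu_4=\La_4\ ,\qquad\mu_i=\mu_{i^-}+d_i\,\al_i\ ,\qquad
\nu_i=\mu_i-\frac{d_i+1}2\,\al_i\ .
\label{weights}
\end{equation}
The Cartan matrix gives
\begin{equation}
(\mu_i,\al_j)=\begin{cases}d_i+1&j=i\ ,\\-d_i&j^-=i\ ,\\0&\hbox{otherwise}\ .\end{cases}
\label{pair}
\end{equation}
Hence $\nu_i$ is orthogonal to $\al_i$ and to every simple root not adjacent to it. We set
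\begin{align}
\theta_0&=e^{(\La_4,H)}\big(\log y_4+\gamma_E-\log4\pi\big)
+\sum_{i\ne4}\xi(d_i+1)\,e^{(\mu_i,H)}\ ,\label{zero}\\
\theta_{\al_i}&=e^{(\nu_i,H)}\,\K_{d_i}(z_i)\ .\label{seed}
\end{align}
Terms of this kind were extracted from the formal series (\ref{eis}) in \cite{fk,fkp}, and we
claim no novelty for them. Here they are definitions. Up to the common factor $e^{(\La_4,H)}$,
which reflects the choice of frame, $\theta_{\al_1}$ and $\theta_{\al_3}$ are the first two terms
in the bracket of (\ref{eight}). All these functions are $B(\Z)$-invariant, since $\K_d$ is even
and periodic in $x$.

They have two further properties:
\begin{align}
\theta_0+\theta_{\al_j}&\ \hbox{ is $\Gamma_j$-invariant for every }j\ ,\label{one}\\
\theta_{\al_i}&\ \hbox{ is $\Gamma_j$-invariant if }(\al_i,\al_j)=0\ .\label{orth}
\end{align}
The second follows at once from (\ref{law}). For the first, note that $(\nu,H)$ is invariant
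under $G_j$ whenever $(\nu,\al_j)=0$. By (\ref{pair}), all but at most two terms of $\theta_0$
are then invariant on their own.

$\bullet$ If $d_j\ge2$, the exceptions have weights $\mu_j$ and $\mu_{j^-}$. Together with
$\theta_{\al_j}$ they form $e^{(\nu_j,H)}$ times (\ref{mod2}).

$\bullet$ If $d_j=1$, then $\nu_j=\La_4$ and $\log y_4+\frac12\log y_j$ is invariant. What
remains is $e^{(\nu_j,H)}$ times (\ref{mod1}).

$\bullet$ If $j=4$, the first term of $\theta_0$ and $\theta_{\al_4}$ form $e^{(\nu_4,H)}$ times
(\ref{mod0}).

\subsection{The instanton contribution of a real root}

For a $B(\Z)$-invariant function $f$ we define
\begin{equation}
\T_jf(\phi)=\sum_{q>0,\ (p,q)=1}f(\gamma_{p,q}\,\phi)\ ,
\label{T}
\end{equation}
where $\gamma_{p,q}\in\Gamma_j$ has bottom row $(q,p)$. The set $B(\Z)\Gamma_j$ is a group, and
the sum runs over the non-trivial cosets of $B(\Z)$ in it. If the sum converges absolutely,
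$\T_jf$ is therefore $B(\Z)$-invariant, and
\begin{equation}
f+\T_jf\ \hbox{ is $\Gamma_j$-invariant}\ .
\label{full}
\end{equation}

For non-adjacent nodes $\Gamma_i$ and $\Gamma_j$ commute, and so do $\T_i$ and $\T_j$. For
adjacent nodes they generate $SL(3,\Z)$. At fixed $\phi$, the function $\gamma\mapsto f(\gamma\phi)$
is then a function of a flag, that is, of a point $P$ on a line $L$ in the rational projective
plane. One operator, say $\T_i$, sums over the other points of $L$. The other sums over the other
lines through $P$. A flag in general position with respect to $(P,L)$ is reached exactly once by
three alternating moves, whichever move comes first, and no other flag is reached. Thus
\begin{equation}
\T_i\T_j\T_i=\T_j\T_i\T_j\ .
\label{braid}
\end{equation}
If $f$ is $\Gamma_i$-invariant, it depends on the line only. Then $\T_i\T_jf$ is the sum of $f$ over
all lines that miss $P$, which depends on the point only. With the dual statement, this gives for
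either order of two adjacent nodes
\begin{equation}
f\ \hbox{ is $\Gamma_i$-invariant}\quad\Longrightarrow\quad
\T_i\T_jf\ \hbox{ is $\Gamma_j$-invariant}\ .
\label{transfer}
\end{equation}
We also need the identity noted after Eq.~(\ref{eight}). We prove it for every link in Appendix A:
\begin{equation}
\T_i\,\theta_{\al_j}=\T_j\,\theta_{\al_i}\qquad\hbox{for adjacent }i,j\ .
\label{poisson}
\end{equation}

Now let $\al$ be a positive real root. If it is not simple, then $(\al,\al_j)>0$ for some $j$, and
$s_j\al$ is a positive root of lower height. Repeating this step gives a \emph{descent}
$\al=s_{j_1}\cdots s_{j_\ell}\al_i$, in which $s_{j_1},s_{j_2},\dots$ successively lower the height
of $\al$. We define
\begin{equation}
\theta_\al=\T_{j_1}\T_{j_2}\cdots\T_{j_\ell}\,\theta_{\al_i}\ .
\label{def}
\end{equation}
For example, the D3-instanton on $T^4$ has $\al=\al_1+\al_2+2\al_3+2\al_4+\al_5$, with
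$e^{(\al,H)}=R_1R_2R_3R_4/g_s$. Its contribution $\T_3\T_4\T_2\T_5\T_4\T_3\,\theta_{\al_1}$ is a sum
of T-duality images of the D-instanton, in the spirit of \cite{pk}.

Appendix B shows that the multiple series (\ref{def}) converges absolutely on all of $X$, uniformly
on compact sets. This justifies the rearrangements below. If $\al$ has height $h$, the sum of the
absolute values of its terms is at most
\begin{equation}
2\exp\Big[C(1+\|H\|)\,h^3-2\pi e^{(\al,H)}\Big]
\label{bound}
\end{equation}
whenever the exponent is $\le-1$. The constant $C$ depends only on $n$ and on the Euclidean norm
chosen on $\h$.

We now show, by induction on the height, that $\theta_\al$ does not depend on the descent. Suppose
that $(\al,\al_i)=a>0$ and $(\al,\al_j)=b>0$ with $i\ne j$. We must prove
$\T_i\theta_{s_i\al}=\T_j\theta_{s_j\al}$.

$\bullet$ If $i,j$ are not adjacent, both sides equal $\T_i\T_j\theta_{s_is_j\al}$.

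$\bullet$ If they are adjacent and $\al=\al_i+\al_j$, the claim is Eq.~(\ref{poisson}).

$\bullet$ Otherwise $\al$ is not in the span of $\al_i$ and $\al_j$, so all its images under $s_i$
and $s_j$ are positive. We have $(s_i\al,\al_j)=a+b>0$ and $(s_js_i\al,\al_i)=b>0$. Hence
$\T_i\theta_{s_i\al}=\T_i\T_j\T_i\,\theta_{s_is_js_i\al}$, which is symmetric in $i,j$ by (\ref{braid}).

Every term of (\ref{main}) is therefore well defined, and the recursion stated there holds.

\section{$E_n(\Z)$ invariance of the thresholds}

\subsection{The truncated sums}

We first extend (\ref{orth}) to all positive real roots:
\begin{equation}
\theta_\al\ \hbox{ is $\Gamma_j$-invariant if }(\al,\al_j)=0\ .
\label{orthall}
\end{equation}
We use induction on the height. If $\al$ is not simple, choose $i$ with $(\al,\al_i)=a>0$. If $i$
is not adjacent to $j$, then $s_i\al$ is orthogonal to $\al_j$, and $\T_i$ preserves
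$\Gamma_j$-invariance. If $i$ is adjacent to $j$, then $\al$ is not in the span of $\al_i,\al_j$,
because no root of $SL(3)$ is orthogonal to $\al_j$. Moreover
\begin{equation}
(s_i\al,\al_j)=a>0\ ,\qquad(s_js_i\al,\al_i)=0\ .
\end{equation}
So $\theta_\al=\T_i\T_j\theta_{s_js_i\al}$, where $\theta_{s_js_i\al}$ is $\Gamma_i$-invariant by
induction. Eq.~(\ref{transfer}) completes the proof.

For a grading $\la$ and $k>0$, consider the finite sum
\begin{equation}
S_{\la,k}=\theta_0+\sum_{\al>0\ {\rm real},\ (\al,\la)<k}\theta_\al\ .
\end{equation}
Take $\la=\la_j$. The root $\al_j$ occurs in the sum, and $s_j$ permutes the other roots that occur.
The sum thus splits into blocks of three kinds:
\begin{equation}
\theta_0+\theta_{\al_j}\ ;\qquad\theta_\al\ \hbox{ with }(\al,\al_j)=0\ ;\qquad
\theta_\al+\T_j\theta_\al\ \hbox{ with }(\al,\al_j)<0\ .
\end{equation}
They are $\Gamma_j$-invariant by (\ref{one}), (\ref{orthall}) and (\ref{full}) respectively. Therefore
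\begin{equation}
S_{\la_j,k}\ \hbox{ is $\Gamma_j$-invariant on all of }X\ .
\label{trunc}
\end{equation}

\subsection{Dependence on the axions}

Write $\beta\prec\al$ if $\al-\beta$ is a non-zero sum of simple roots. Let $N^\al$ be the normal
subgroup of $N$ built on the positive roots $\beta\not\prec\al$. The root $\al$ is minimal among these.
So the coefficient $x_\al(u)$ of $\log u$ along $\g_\al$ is additive on $N^\al$, and is unchanged under
conjugation by $N$.

By a \emph{term} of $\theta_\al$ we mean a single Fourier mode $m$ of $\theta_{\al_i}(\gamma\phi)$, where
$\gamma=\gamma_\ell\cdots\gamma_1$ is one of the products that occur in (\ref{def}). Let
$w=s_{j_1}\cdots s_{j_\ell}$. We show in Appendix B that this word is reduced, and that every positive
root made negative by $w^{-1}$ is $\prec\al$. The first fact gives $\gamma=b\,w^{-1}b'$ with $b,b'$ in the
Borel subgroup. The second then gives $\gamma N^\al\gamma^{-1}\subset N$. Since $w^{-1}\al=\al_i$, the
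function $x_i(\gamma u\gamma^{-1})$ is a non-zero multiple of $x_\al(u)$. Each term $t$ therefore obeys
\begin{equation}
t(u\phi)=e^{2\pi i\,c\,x_\al(u)}\,t(\phi)\ ,\qquad u\in N^\al\ ,
\label{char}
\end{equation}
with some $c\ne0$ that depends on the term. This character is trivial on $N^\al\cap N(\Z)$, because
$\gamma$ conjugates that group into $N(\Z)$.

If $(\al,\la)<k$, then $N_{\la,k}\subset N^\al$ and $x_\al$ vanishes on it, so $\theta_\al$ is invariant
under $N_{\la,k}$. If $(\al,\la)\ge k$, the average over the normal subgroup $N_{\la,k}\cap N^\al$ already
kills each term. Thus
\begin{equation}
\langle\theta_\al\rangle_{\la,k}=\begin{cases}\theta_\al&(\al,\la)<k\ ,\\0&(\al,\la)\ge k\ .\end{cases}
\label{proj}
\end{equation}

\subsection{The sum over all roots}

An element of the Tits cone is negative on only finitely many positive roots \cite[Prop.~3.12]{kac}.
If $H_0\in\mathcal C$, then $H_0-2\epsilon\rho$ is in the cone for small $\epsilon>0$. So for $H$ near
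$H_0$ we have $(\al,H)\ge\epsilon h$ for all positive roots outside a fixed finite set, $h$ being the height.
There are at most $(h+1)^n$ real roots of height $h$. By (\ref{bound}), the tail of (\ref{main}) is dominated by
\begin{equation}
8\pi\sum_h(h+1)^n\exp\big[C'h^3-2\pi e^{\epsilon h}\big]<\infty\ .
\end{equation}
The series thus converges absolutely on $X^+$, uniformly in $u$ and locally uniformly in $H$. This proves (i)
and the continuity of $\E_n$. Eq.~(\ref{proj}) now gives
\begin{equation}
\langle\E_n\rangle_{\la,k}=4\pi S_{\la,k}\ ,
\label{avg}
\end{equation}
so (\ref{main}) is the non-abelian Fourier expansion of $\E_n$, with constant term $4\pi\theta_0$. For $n\le9$
the region $X^+$ is invariant, and (ii) follows by letting $k\to\infty$ in (\ref{trunc}).

For $n\ge10$ a chain of dualities may leave $X^+$, and one more argument is needed. Call $\phi\in X$
\emph{good} for $\la$ if, for some $k_0$, the sums $S_{\la,k}$ converge uniformly on the orbit
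$N_{\la,k_0}\phi$. All points of $X^+$ are good. Let $\la'$ be another grading. Given $k\ge k_0$, for every
sufficiently large $l$ we can find $k'$ such that $N_{\la,k'}\subset N_{\la',l}\subset N_{\la,k}$. Then
(\ref{proj}) gives
\begin{equation}
S_{\la',l}-S_{\la,k}=\big\langle S_{\la,k'}-S_{\la,k}\big\rangle_{\la',l}\ .
\end{equation}
The average does not increase the supremum over $N_{\la,k_0}\phi$. Hence $S_{\la',l}$ converges uniformly on
this orbit, to the same limit. Neither goodness nor the limit depends on the grading.

Choose now $\la=\la_j$. Since $\Gamma_j$ normalizes $N_{\la_j,k_0}$ and preserves $S_{\la_j,k}$, it maps good
points to good points and preserves the limit. The same is true of $N(\Z)$. So every point of $E_n(\Z)X^+$ is
good, and $4\pi\lim_kS_{\rho,k}$ is invariant there. This proves (ii) for all $n$.

\section{Uniqueness and compactification to two dimensions}

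\subsection{Half-BPS charges}

Let $Q\ne0$ lie in the sum of the spaces $\g_{-\beta}$ with $(\beta,\la)=k>0$. It defines a character
$\psi_Q(u)=e^{2\pi i(Q,\log u)}$ of $N_{\la,k}$. The Fourier mode of charge $Q$ is
\begin{equation}
F_{\la,Q}(\phi)=\int_{N_{\la,k}(\Z)\backslash N_{\la,k}}du\ \overline{\psi_Q(u)}\,F(u\phi)\ .
\end{equation}
We set it to zero if $\psi_Q$ is not trivial on $N_{\la,k}(\Z)$. Half-BPS instantons are $U$-dual to
D-instantons, whose charges are real root vectors. Accordingly we call $F$ \emph{half-BPS} if
$F_{\la,Q}\ne0$ implies that

$\bullet$ for regular $\la$, the charge $Q$ is a real root vector;

$\bullet$ for $\la=\la_j$, the charge $Q$ is a $\Gamma_j$ image of a real root vector.

The function $\E_n$ is half-BPS. Indeed, by (\ref{proj}) only roots with $(\al,\la)=k$ contribute to its mode
of charge $Q$. For regular $\la$ we have $N_{\la,k}\subset N^\al$, and by (\ref{char}) each term has its charge in
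$\g_{-\al}$. The same holds for $\la=\la_j$ if $(\al,\al_j)\le0$. In that case a root $\beta\prec\al$ of the same
degree would be $\al-r\al_j$ with $r>0$, which has norm greater than 2. If $(\al,\al_j)>0$, then
$\theta_\al=\T_j\theta_{s_j\al}$ consists of $\Gamma_j$ images of terms of the previous kind.

\subsection{Uniqueness for $D\ge2$}

Let $n\le9$, and let $F$ be a continuous, invariant, half-BPS function on $X^+$. Suppose that its D-instanton
modes $F_{\rho,Q}$, with $0\ne Q\in\g_{-\al_1}$, all vanish. We show that $F$ has no instanton modes at all.
The method of deforming the grading is adapted from \cite{ggs,ggkps}.

Fix $0\ne Q\in\g_{-\al}$ with $\al$ positive and real, and a grading $\la_0$ with $k=(\al,\la_0)>0$. Let $\la$ be
regular and close enough to $\la_0$. Then $N_{\la,(\al,\la)}$ lies in $N_{\la_0,k}$ and contains all root spaces of
$\la_0$-degree greater than $k$. We can thus expand $F_{\la,Q}$ on the torus formed by the axions of
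$\la_0$-degree $k$. Its Fourier series is
\begin{equation}
F_{\la,Q}\sim\sum_{Q'}F_{\la_0,Q+Q'}\ ,
\label{deform}
\end{equation}
where $Q'$ has components only along the $\g_{-\beta}$ with $(\beta,\la_0)=k$ and $(\beta,\la)<(\al,\la)$. For
regular $\la_0$ the half-BPS condition leaves only $Q'=0$. Hence $F_{\la,Q}$ is the same for all regular $\la$, and
we call it $F_Q$.

Next let $\beta$ be a positive real root with $(\beta,\al_j)<0$, let $\al=s_j\beta$, and take $\la_0=\la_j$. The
$\al_j$-string through $\beta$ runs from $\beta$ to $\al$, and these are its only real roots. An allowed charge is
supported on a single string. For $\tilde Q\in\g_{-\beta}$, Eq.~(\ref{deform}) therefore gives
$F_{\tilde Q}=F_{\la_j,\tilde Q}$. For $Q\in\g_{-\al}$, each non-zero term of (\ref{deform}) has the form
\begin{equation}
F_{\la_j,\gamma^{-1}\tilde Q}(\phi)=F_{\tilde Q}(\gamma\phi)\ ,\qquad
\gamma\in\Gamma_j\ ,\quad\tilde Q\in\g_{-\beta}\ .
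\end{equation}
Conversely, every $\tilde Q$ occurs in this way for some $Q$, with $\gamma$ the Weyl reflection. So the modes attached
to $\al$ all vanish if and only if those attached to $\beta$ do.

Such steps link each positive real root to a simple root, and they link adjacent simple roots through their sum.
All $F_Q$ therefore vanish. It follows that $\langle F\rangle_{\rho,k+1}=\langle F\rangle_{\rho,k}$ for every integer
$k\ge1$. These averages tend to $F$ by continuity, so $F$ depends on $H$ only. Applying (\ref{law}) with
$(q,p)=(1,0)$ and arbitrary $x_j$ shows that $F$ is constant along each direction $\al_j$. It is thus a constant for
$n\le8$, and a function of $(\delta,H)$ for $n=9$. Applied to a difference of two thresholds, this is the first
statement of (iv).

\subsection{Laplace equation and degeneration limits}

On functions invariant under some $N_{\rho,k}$, the Laplacian is the finite sum
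\begin{equation}
\Delta=\tfrac12(\partial_H,\partial_H)-(\rho,\partial_H)
+\sum_{\beta>0}\sum_ae^{2(\beta,H)}D_{\beta,a}^2\ .
\end{equation}
The $D_{\beta,a}$ are the left-invariant vector fields on $N$ given by a basis of $\g_\beta$ that is orthonormal for
the positive contravariant form. For each $j$, $\Delta$ is the sum of $y_j^2(\partial_{x_j}^2+\partial_{y_j}^2)$, of
derivatives along $\al_j^\perp\subset\h$, and of the squares of an orthonormal basis of ${\rm Lie}\,U_j$. Each piece comes
from a left-invariant operator on $U_jG_je^{\h}$ that commutes with the right action of $SO(2)\subset G_j$. Hence $\Delta$
commutes with every $G_j$.

The eigenvalue of $\Delta$ on $e^{(\mu,H)}$ is $\frac12(\mu,\mu-2\rho)$. It is the same for all $\mu_i$, because
$\mu_i-\rho=s_i(\mu_{i^-}-\rho)$. The logarithm in (\ref{zero}) produces no source term, because $(\La_4-\rho,\al_4)=0$. By
Bessel's equation, each mode of $\theta_{\al_i}$ has the same eigenvalue as $e^{(\mu_i,H)}$, and so do its duality images.
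Using (\ref{avg}) and uniform convergence on compact sets, we obtain for every $k$
\begin{equation}
\Delta\langle\E_n\rangle_{\rho,k}=\tfrac12(\La_4,\La_4-2\rho)\,\langle\E_n\rangle_{\rho,k}
\label{lap}
\end{equation}
as distributions on the finite-dimensional manifold $N_{\rho,k}\backslash X^+$. This is the weak sense meant in (iii). For
$n\ne9$ we have $\mu_1=3\La_1$, $(\La_1,\La_1)=4/(9-n)$ and $(\La_1,\rho)=(n^2-3n+6)/(9-n)$. The eigenvalue is then
$3(11-D)(D-8)/(D-2)$, the value known for $D\ge3$ \cite{gmrv}.

To study the limits, set $\hat\E_n=e^{-(\La_4,H)}\E_n$, which depends on $H$ only through the $y_i$. Starting from
$H\in\mathcal C$, send $y_j\to\infty$ with the other $y_i$ fixed. By (\ref{bound}), the roots that contain $\al_j$ contribute
$O(e^{-cy_j})$ in total, for some $c>0$. For $j=1$ we are left with
\begin{equation}
\hat\E_n=2\zeta(3)\,\frac{R_1R_2}{g_s^2}+(\hbox{terms independent of }g_s)+O(e^{-c/g_s})\ ,
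\end{equation}
so perturbation theory stops at one loop. For $j=n\ge5$, the remaining roots are those of $E_{n-1}$, and
\begin{equation}
\hat\E_n=\hat\E_{n-1}+4\pi\xi(n-3)\,y_5\,y_6^2\cdots y_n^{\,n-4}+O(e^{-cy_n})\ .
\label{dec}
\end{equation}
This completes the proof of (iii).

\subsection{Comparison with the Eisenstein series for $D\ge3$}

For $n=6,7,8$ we use three published properties of $F=2\zeta(3)E_{3/2}$. It is an eigenfunction of $\Delta$ with the
eigenvalue above \cite{gmrv}. Its D-instanton modes are inherited from ten dimensions, so they are those of
$4\pi\theta_{\al_1}$ \cite{gmrv,fkp}. It is annihilated by a two-sided ideal $J\subset U(\g)$ whose associated variety is the
closure of the minimal nilpotent orbit \cite{grs,gmv}.

The last property implies our half-BPS condition, by an argument due to Matumoto \cite{mat}. The function
$f(g)=F_{\la,Q}(g\phi)$ is annihilated by $J$. If $Q$, of degree $-k$, is outside the minimal orbit, some $Y\in J$ has a symbol
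$P$ of degree $m$ with $P(Q)\ne0$. We may take $Y$ of definite $\la$-degree, which must be $mk$. Order each monomial of $Y$ with
its factor of highest degree on the left. A monomial with a factor of degree greater than $k$ gives zero on $f$ at $g=1$. Every
other monomial has exactly $m$ factors of degree $k$. Hence $0=Yf(1)=(2\pi i)^mP(Q)f(1)$, and the mode vanishes.

If $Q$ is in the minimal orbit, the Bruhat decomposition makes it the image of a root vector under the Borel subgroup. Since $Q$
is homogeneous, only the degree-zero part of that subgroup is needed. So $Q$ is a root vector or, for $\la=\la_j$, a rational
vector in a doublet of $G_j$. Such a vector is a $\Gamma_j$ image of a root vector.

By Section 5.2, $F-\E_n$ is a constant. The constant is zero because the eigenvalue in (\ref{lap}) is not. The cases $n=5,4$
follow, since the Eisenstein series obey the same decompactification formula (\ref{dec}) \cite{gmrv}. This completes the proof
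of (iv). In particular $\E_4$ is the seven-dimensional threshold of \cite{kp}.

\subsection{The threshold in $D=2$}

For $E_9$ the null root is $\delta=2\al_1+3\al_2+4\al_3+6\al_4+5\al_5+4\al_6+3\al_7+2\al_8+\al_9$. With
$V=R_1\cdots R_8$, Eq.~(\ref{dict}) gives
\begin{equation}
e^{(\delta,H)}=\frac V{g_s^2}\equiv\frac1{g_2^2}\ .
\end{equation}
The region $X^+$ is therefore $g_2<1$, with no restriction on the other moduli. A different choice of $\La_4$ multiplies $\E_9$
by a power of the invariant $g_2$. In the string frame the threshold is $V\hat\E_9/(R_1R_2)$, and its zero mode reads
\begin{equation}
\begin{split}
\frac{2\zeta(3)V}{g_s^2}+\frac{2\pi^2}3\Big(V+\frac V{R_1^2}\Big)
&+\frac{4\pi V}{R_1R_2}\Big(\log\frac{R_3}{4\pi R_2}+\gamma_E\Big)\\
&+4\pi\sum_{a=4}^8\xi(a-2)\,R_a^{a-2}\prod_{b>a}R_b\ .
\end{split}
\end{equation}
The real roots are $\beta+m\delta$, with $\beta$ a root of $E_8$. The corresponding instantons have minimal action
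$2\pi e^{(\beta,H)}g_2^{-2m}$, so arbitrarily high powers of $1/g_s$ appear in the exponent. Eq.~(\ref{def}) gives the
contribution of each of them, including its summation measure.

The series does not converge absolutely for all axions when $g_2>1$. To see this, take $u=1$ and consider the term of
$\theta_\al$ with $m=1$ and $(q,p)=(1,0)$ at every step. It equals $2e^{(w\nu_i,H)}\sqrt y\,K_{d_i/2}(2\pi y)$ with
$y=e^{(\al,H)}$. As the height grows, the translation part $b$ of $w$ tends to infinity, while $y\to0$ and $\log y=O(|b|)$. Since
$(\nu_i,\delta)=6$, we have
\begin{equation}
(w\nu_i,H)=-3|b|^2(\delta,H)+O(|b|)\ ,
\end{equation}
and these terms grow without bound.

\section{Conclusions}

We have shown that the $(p,q)$ summation of \cite{kp}, repeated along the root system, gives a convergent and $U$-duality
invariant $R^4$ threshold for every $E_n$ with $n\ge4$. The algebraic input is one modular function for each node of the Dynkin
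diagram and one Poisson resummation for each link. Convergence holds because the instanton action grows exponentially with the
height of the root, while the logarithms of the prefactor and of the number of terms grow only polynomially. For $E_9$, $E_{10}$
and $E_{11}$ this supplies an actual function in place of the formal series of \cite{fk,fkp}, together with its non-abelian
instanton terms.

The result has some limits. We have taken $E_n(\Z)$ duality and the half-BPS condition as the definition of the problem, and have
not computed a string amplitude. For $D\le2$ the name $R^4$ refers, as in \cite{fk}, to the coupling that decompactifies to the
$R^4$ term. We do not claim that $\E_n$ is an analytic continuation of (\ref{eis}) when $n\ge9$. For $n\ge10$ we have not proved
uniqueness, since the argument of Section 5.2 uses the invariance of $X^+$.

It would be interesting to treat the $\nabla^4R^4$ coupling in the same way. Its Whittaker coefficients involve pairs of
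non-adjacent nodes \cite{fkp}, which suggests a recursion over pairs of orthogonal real roots.

\appendix
\section{Poisson resummation for two adjacent nodes}

We prove (\ref{poisson}). Take $i=j^-$ and $d=d_j=d_i+1\ge1$. Both sides depend only on the component $g$ of $\phi$ in the
$SL(3,\R)$ of the two nodes, and on the part of $H$ orthogonal to $\al_i$ and $\al_j$. Let $G_i$ act on the first two entries of a
row vector $v$, and $G_j$ on the last two. In Iwasawa coordinates,
\begin{equation}
|vg|^2=a_1^2v_1^2+a_2^2(v_2+x_iv_1)^2+a_3^2(v_3+x_jv_2+xv_1)^2\ ,
\end{equation}
with $a_1a_2a_3=1$, $y_i=a_1/a_2$ and $y_j=a_2/a_3$. Let $\Phi'(v_1,v_2,k_3)$ be the Fourier transform of $e^{-\pi t|vg|^2}$ in
$v_3$, and let $\Phi''(v_1,k_2,k_3)$ be its transform in $v_2$ and $v_3$. In particular,
\begin{align}
\Phi'(0,v_2,k_3)&=\frac1{a_3\sqrt t}\exp\Big[-\pi ta_2^2v_2^2-\frac{\pi k_3^2}{ta_3^2}+2\pi iv_2k_3x_j\Big]\ ,\\
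\Phi''(v_1,k_2,0)&=\frac1{a_2a_3t}\exp\Big[-\pi ta_1^2v_1^2-\frac{\pi k_2^2}{ta_2^2}+2\pi iv_1k_2x_i\Big]\ .
\end{align}
Write $\mathcal M=\frac12\int_0^\infty dt\,t^{(d-1)/2}$, and use
\begin{equation}
\int_0^\infty dt\,t^{\kappa-1}e^{-\pi a^2t-\pi b^2/t}=2\,|b/a|^\kappa K_\kappa(2\pi|ab|)\ .
\end{equation}
With all sums over integers, we obtain
\begin{align}
A&\equiv\mathcal M\sum_{v_2,k_3\ne0}\Phi'(0,v_2,k_3)=a_1^{(d+1)/2}\,\K_d(z_j)\ ,\\
B&\equiv\mathcal M\sum_{v_1,k_2\ne0}\Phi''(v_1,k_2,0)=a_3^{(d-2)/2}\,\K_{d-1}(z_i)\ .
\end{align}
Eq.~(\ref{weights}) gives $\nu_j-\nu_i=\frac d2\al_i+\frac{d-1}2\al_j$, and therefore
$e^{(\nu_j-\nu_i,H)}=a_1^{(d+1)/2}a_3^{-(d-2)/2}$. It follows that
\begin{equation}
\theta_{\al_j}=\chi A\ ,\qquad\theta_{\al_i}=\chi B\ ,\qquad\chi=e^{(\nu_j,H)}a_1^{-(d+1)/2}\ .
\end{equation}
The factor $\chi$ is $SL(3,\R)$-invariant, because $(\nu_j,\al_j)=0$ and $(\nu_j,\al_i)=(d+1)/2$.

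The element $\gamma_{p,q}\in\Gamma_i$ replaces $(0,v_2)$ in $A$ by $v_2(q,p)$. As $v_2\ne0$ and the coprime pair with $q>0$ vary,
this covers once each integer pair whose first entry is non-zero. Similarly, $\gamma_{p,q}\in\Gamma_j$ replaces the dual pair
$(k_2,0)$ in $B$ by $k_2(p,-q)$. Hence
\begin{equation}
\T_iA=\mathcal M\sum_{v_1,k_3\ne0}\ \sum_{v_2}\Phi'(v_1,v_2,k_3)\ ,\qquad
\T_jB=\mathcal M\sum_{v_1,k_3\ne0}\ \sum_{k_2}\Phi''(v_1,k_2,k_3)\ .
\end{equation}
Both expressions converge absolutely, since $v_1\ne0$ gives exponential decay as $t\to\infty$ and $k_3\ne0$ gives exponential decay
as $t\to0$. They are equal by Poisson resummation on $v_2$.

\section{Convergence of the iterated instanton sums}

Fix a descent $\al=s_{j_1}\cdots s_{j_\ell}\al_i$ of a root of height $h$, so that $\ell<h$. Put
\begin{equation}
w_k=s_{j_1}\cdots s_{j_k}\ ,\qquad\beta_k=w_{k-1}\al_{j_k}\ ,\qquad
c_k=(\al,\beta_k)=(w_{k-1}^{-1}\al,\al_{j_k})\ge1\ .
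\end{equation}
We claim that $\beta_k$ and $\al-\beta_k$ are positive roots. For $k=1$ this follows from $(\al,\al_{j_1})>0$ and
$\al\ne\al_{j_1}$. For $k>1$, set $\al'=s_{j_1}\al$ and $\beta'=s_{j_1}\beta_k$. By induction on $\ell$, both $\beta'$ and
$\al'-\beta'$ are positive roots. The first is not $\al_{j_1}$, because $(\al',\beta')>0>(\al',\al_{j_1})$. The second is not
$\al_{j_1}$ either, since $\beta'$ would then have norm $4+2c_1$. So $s_{j_1}$ keeps both positive, which proves the claim.

Since all $\beta_k$ are positive, the word $w_\ell$ is reduced, and the $\beta_k$ are exactly the positive roots that $w_\ell^{-1}$ makes
negative. They satisfy $\beta_k\prec\al$, as used in Section 4.2. In particular $\|\beta_k\|\le Ch$. Here and below, $C$ denotes
constants that depend only on $n$ and on the norm.

We now follow the moduli through the sum (\ref{def}), one $SL(2)$ at a time, as is done for Eisenstein series in \cite{cgllm}. Let
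$\phi_0=\phi$ and $\phi_k=\gamma_k\phi_{k-1}$, where $\gamma_k\in\Gamma_{j_k}$ has bottom row $(q_k,p_k)$. Let $H_k$ be the Cartan part of
$\phi_k$, and let $z^{(k)}=x^{(k)}+iy^{(k)}$ be the value of $z_{j_k}$ at $\phi_{k-1}$. Define
\begin{equation}
L_k=\frac{|p_k+q_kz^{(k)}|}{y^{(k)}}\ge q_k\ge1\ ,\qquad L=\prod_kL_k\ .
\end{equation}
Eq.~(\ref{law}) reads
\begin{equation}
H_k=H_{k-1}-\al_{j_k}\log\big(y^{(k)}L_k\big)=s_{j_k}H_{k-1}-\al_{j_k}\log L_k\ .
\label{step}
\end{equation}
Its solution is $w_kH_k=H+\sum_{l\le k}\beta_l\log L_l$. Therefore
\begin{align}
y_i(\phi_\ell)&=e^{(\al,H)}\prod_kL_k^{c_k}\ \ge\ e^{(\al,H)}L\ ,\label{action}\\
\log y^{(k)}&=(\beta_k,H)+\sum_{l<k}(\beta_k,\beta_l)\log L_l\ .\label{inter}
\end{align}
Eq.~(\ref{action}) is the main point: every $(p,q)$ sum along a descent can only increase the instanton action.

Let $M=1+\|H\|$, and consider the sequences $(\gamma_k)$ with $e^{r-1}\le L<e^r$, for an integer $r\ge1$. Eq.~(\ref{inter}) gives
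$|\log y^{(k)}|\le CMh^2r$, and then (\ref{step}) gives $\|H_\ell\|\le CMh^3r$. Once $\gamma_1,\dots,\gamma_{k-1}$ are chosen, we need
$q_k\le e^r$ and $|p_k+q_kx^{(k)}|\le e^ry^{(k)}$. This leaves at most
\begin{equation}
e^r\big(2e^ry^{(k)}+1\big)\le e^{CMh^2r}
\end{equation}
choices of $\gamma_k$. There are thus at most $e^{CMh^3r}$ such sequences.

By the behaviour of $K_{d/2}$ at small and large argument, the absolute values of the modes in (\ref{bessel}) add up to at most
$C(y^C+y^{-C})e^{-2\pi y}$. Each sequence therefore contributes at most $\exp[C(1+\|H_\ell\|)-2\pi y_i(\phi_\ell)]$. Altogether,
\begin{equation}
\sum_{{\rm terms}\ t}|t(\phi)|\le\sum_{r=1}^\infty\exp\Big[CMh^3r-2\pi e^{(\al,H)}e^{r-1}\Big]\ .
\end{equation}
This is finite for every $H$ and does not depend on the axions. On a compact set only finitely many sequences can have $L<e^r$, so the
convergence is uniform there. Finally, $e^{r-1}\ge r$ bounds the right-hand side by a geometric series, which gives (\ref{bound}).

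\end{document}
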